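\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[The Becker--Gottlieb transfer is not functorial]{The Becker--Gottlieb transfer is not functorial: \\ An example based on the Hopf map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lehner--Malkiewich--Naef and Naef--Stoll that Becker--Gottlieb transfers do not compose. The example is a double cover followed by a fibration over $S^2$ with fiber $S^1\vee S^2$, and the only calculation is that of a cup square.
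\end{abstract}
\maketitle

\setcounter{section}{1}

Call a fibration $f\colon E\to B$ \emph{perfect} if each fiber is a homotopy retract of a finite CW complex. Becker and Gottlieb \cite{BG} associated to such a fibration a stable map
\[ f^!\colon \Sigma^\infty_+B\longrightarrow \Sigma^\infty_+E, \]
its \emph{transfer}. We use the usual definition by duality, see e.g.\ \cite[\S 6]{CCRY}. The fiberwise suspension spectrum $T$ of $E$ is a dualizable parametrized spectrum over $B$. The fiberwise diagonal $\Delta\colon T\to T\wedge_B T$ therefore has a trace $\tr(\Delta)\colon \mathbb S_B\to T$, and $f^!$ is the homotopy colimit of this trace over $B$.

This note concerns the following question, which was settled only recently.

\begin{question}\label{question}
Let $p\colon X\to Y$ and $q\colon Y\to Z$ be perfect fibrations. Must the stable maps $(q\circ p)^!$ and $p^!\circ q^!$ be homotopic?
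\end{question}

They are homotopic for bundles of compact manifolds \cite{Dold}, and they always agree on $\pi_0$ \cite{KMR}. Nevertheless the answer is no, as two simultaneous papers showed.

Lehner, Malkiewich and Naef \cite{LMN} use a threefold cover followed by a fibration over $S^1$. Their proof passes through Waldhausen's $A$-theory and the Dennis trace, and it rests on a unit, found by machine, in the integral group ring of a group of order $48$. Naef and Stoll \cite{NS} use a circle bundle followed by a fibration over an odd-dimensional sphere. Their proof passes through the free loop transfer of \cite{LM}, their rational models for it \cite{NS1,NS2}, and a $C_\infty$-model for fibrations due to Berglund. We give a new proof directly from the definition of the transfer.

\begin{theorem}[\cite{LMN,NS}]\label{main}
There are perfect fibrations $p\colon X\to Y$ and $q\colon Y\to Z$ for which $(q\circ p)^!$ and $p^!\circ q^!$ are different morphisms of the stable homotopy category.
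\end{theorem}

In our example $Z=S^2$, the fiber of $q$ is $S^1\vee S^2$, and $p$ is a double cover. The fibration $q$ is clutched by the Hopf map of the sphere in the fiber, carried once around the circle. If $z$ generates $H^2(Z)$, this produces relations
\[ x^2=\pm zx \quad\text{in } H^*(Y), \qquad\qquad x_0^2=\pm zx_1,\quad x_1^2=\pm zx_0,\quad x_0x_1=0\quad\text{in } H^*(X), \]
where $p^*x=x_0+x_1$. On cohomology, the transfers of $q$ and $q\circ p$ send a class to the trace of multiplication by that class. Multiplication by $x$ has trace $\pm z$, whereas multiplication by $p^*x$ is off-diagonal and has trace $0$. Functoriality would force the second trace to be twice the first.

\begin{remark}
Two features of the example are borrowed. Pairing a finite cover with a wedge summand $S^2$ twisted by the fundamental group is the idea of \cite{LMN}. Clutching a wedge of spheres over a sphere, and detecting the result by a trace in cohomology, is the idea of \cite{NS}. What is new is a twist that is visible in ordinary cup products.

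The example also recovers the failure of functoriality on rational cohomology proved in \cite{NS}, and it works with any nonzero coefficients (Corollary \ref{coefficients}). It does not have the special features of the earlier examples: the base is not a circle, as it is in \cite{LMN}, and the total spaces are not simply connected, as they are in \cite{NS}.
\end{remark}

\subsection*{AI declaration}
This note was written by a language model. No step of the proof depends on a machine computation.

\section{Proof of the main theorem}

Cohomology has integer coefficients unless stated otherwise. Write $\tau_f\colon H^*(E)\to H^*(B)$ for the homomorphism induced by $f^!$. We will find $p$ and $q$ with $\tau_{q\circ p}\neq\tau_q\circ\tau_p$.

The first lemma computes $\tau_f$. It is a standard consequence of the definition, and we include the proof. Part (a) goes back to \cite{BG}. For rational relatives of part (b), see \cite{RW} and \cite[\S 6.1]{NS2}.

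\begin{lemma}\label{trace}
Let $f\colon E\to B$ be a perfect fibration with connected base and fiber $F$.
\begin{enumerate}
\item[(a)] For $b\in H^*(B)$ we have $\tau_f(f^*b)=\chi(F)\,b$.
\item[(b)] Suppose that homogeneous classes $e_1,\dots,e_r\in H^*(E)$ restrict to a $\Z$-basis of $H^*(F)$. If $a\in H^*(E)$ has even degree and $ae_i=\sum_j f^*(c_{ij})\,e_j$ for homogeneous classes $c_{ij}\in H^*(B)$, then
\[ \tau_f(a)=\sum_i(-1)^{|e_i|}c_{ii}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Smashing fiberwise with $H\Z$ is a symmetric monoidal functor to parametrized $H\Z$-modules over $B$, so it preserves duals and traces. It takes $\mathbb S_B$ to the unit $\one$. It takes $T$ to the family $M$ of chain complexes of the fibers of $f$, which has a diagonal $\Delta\colon M\to M\otimes M$ and a counit $\epsilon\colon M\to\one$. The homotopy colimits of $M$ and $\one$ over $B$ are $C_*(E)$ and $C_*(B)$, so by adjunction
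\[ H^n(E)=[M,\one[n]],\qquad H^n(B)=[\one,\one[n]]. \]
In these terms $f^*b=b\circ\epsilon$, the cup product is $ae=(a\otimes e)\circ\Delta$, and $\tau_f(a)=a\circ\tr(\Delta)$. The trace of a map $M\to N\otimes M$ is natural in $N$. Hence, for $a\in H^n(E)$, the class $\tau_f(a)$ is the trace of the cap product map
\[ \hat a=(a\otimes\id)\circ\Delta\colon M\longrightarrow \one[n]\otimes M. \]

(a) If $a=f^*b$, then $\hat a=b\otimes\id_M$, whose trace is $b\cdot\tr(\id_M)$. Restriction to a point of $B$ shows that $\tr(\id_M)\in H^0(B)$ is $\chi(F)$.

(b) On each fiber, the map $(e_i)\colon M\to\bigoplus_i\one[|e_i|]$ is a map of perfect complexes inducing an isomorphism on cohomology. It is therefore an equivalence. Since $(\id\otimes e_i)\circ\hat a=ae_i$, this equivalence turns $\hat a$ into a matrix whose $i$th diagonal entry is $c_{ii}\otimes\id_{\one[|e_i|]}$. The trace of a matrix is the sum of the traces of its diagonal entries, and the identity of $\one[m]$ has trace $(-1)^m$.
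\end{proof}

We now build the example. Let $V=C\vee S$, where $C$ is a circle and $S$ is a $2$-sphere. Write $t\in\pi_1(V)$ and $\iota\in\pi_2(V)$ for the two inclusions, and $\eta\in\pi_3(V)$ for the Hopf map of $S$. The complex $\partial D^2\times V$ has a single $3$-cell. Pinch a sphere off this cell at the basepoint, leaving the $2$-skeleton fixed, and define
\[ \phi\colon\ \partial D^2\times V\xrightarrow{\ \text{pinch}\ }(\partial D^2\times V)\vee S^3\xrightarrow{\ (\mathrm{pr}_V,\ t\cdot\eta)\ }V. \]
Here $t\cdot\eta$ refers to the action of $\pi_1(V)$ on $\pi_3(V)$. Put
\[ Y=V\cup_\phi(D^2\times V),\qquad Z=D^2/\partial D^2=S^2, \]
and let $q\colon Y\to Z$ be the projection.

The map $\phi(1,-)$ is the identity of $V$, so every $\phi(s,-)$ is a homotopy equivalence. Thus $q$ is an instance of the clutching construction, and the inclusion of $V$ into its homotopy fiber is an equivalence. (This is the gluing theorem of \cite{Puppe}: if a map of pushout diagrams consists of two homotopy pullback squares, then the induced map of homotopy pushouts has the same homotopy fibers. We apply it to $V\xleftarrow{\phi}\partial D^2\times V\to D^2\times V$ over $*\leftarrow\partial D^2\to D^2$.)

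Since $\phi$ is the projection on $\partial D^2\times C$, the $3$-skeleton of $Y$ is $(Z\times C)\vee S$. There is one further cell, $D^2\times D^2$. Let $\zeta\in\pi_2$ denote the inclusion of $Z$ in the $3$-skeleton. If $\phi$ were the projection, this cell would be attached by the Whitehead product $[\zeta,\iota]$, by the definition of that product. The part $\partial D^2\times D^2$ of its boundary runs exactly once over the $3$-cell that we pinched, so the pinch adds $\pm\,t\cdot\eta$ to the attaching map. Therefore
\begin{equation}\label{cells}
Y=\big((Z\times C)\vee S\big)\cup e^4,\qquad e^4\text{ attached by }\ [\zeta,\iota]\pm t\cdot\eta.
\end{equation}

In particular $\pi_1(Y)=\Z$, generated by $t$. For $d\geq1$, let $p_d\colon Y_d\to Y$ be the connected $d$-sheeted cover, so that $Y_1=Y$. The homotopy fiber of $q\circ p_d$ is the corresponding cover $V_d$ of $V$. It is a circle $C_d$ with $2$-spheres $S_i$ attached at the lifts $v_i$ of the basepoint. We index these by $i\in\Z/d$, so that $t$ lifts to a path from $v_i$ to $v_{i+1}$.

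Replace $q$ by an equivalent fibration and pull the covers back to it, without changing notation. Then $p_d$, $q$ and $q\circ p_d$ are perfect fibrations. Let $z$ denote a generator of $H^2(Z)$, and also its pullback to $Y_d$.

\begin{lemma}\label{ring}
There are classes $u\in H^1(Y_d)$ and $x_i\in H^2(Y_d)$, for $i\in\Z/d$, such that $1$, $u$ and the $x_i$ restrict to a basis of $H^*(V_d)$, and
\[ x_iu=0,\qquad x_ix_j=0\ \ (i\neq j),\qquad x_i^2=\pm z\,x_{i-1}. \]
If $x\in H^2(Y)$ denotes the class $x_0$ for $d=1$, then $p_d^*x=\sum_ix_i$.
\end{lemma}

\begin{proof}
Lift the cell structure \eqref{cells}. The $3$-skeleton of $Y_d$ is $W=(Z\times C_d)\cup\bigcup_iS_i$, and restriction $H^k(Y_d)\to H^k(W)$ is bijective for $k\leq2$ and injective for $k=3$. Let $u$ correspond to a generator of $H^1(C_d)$. Let $x_i$ be the class that takes the value $1$ on $S_i$, and vanishes on $Z\times C_d$ and on the other spheres $S_j$. The statements about the basis and about $p_d^*x$ follow at once. The group $H^3(Y_d)$ injects into $H^3(W)=H^3(Z\times C_d)$, where $x_iu$ restricts to zero. Hence $x_iu=0$.

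For the remaining products, map $W$ to $Z\vee\bigvee_iS_i$ by projecting $Z\times C_d$ to $Z$. Write $\iota_i$ and $\eta_i$ for the inclusion and the Hopf map of $S_i$. The lift of $[\zeta,\iota]$ based at $v_i$ is sent to $[\zeta,\iota_i]$. The lift of $t\cdot\eta$ based at $v_i$ travels to $v_{i+1}$ and then performs the Hopf map there, so it is sent to $\eta_{i+1}$. Our map therefore extends to
\[ Y_d\longrightarrow P=\Big(Z\vee\bigvee_iS_i\Big)\cup\bigcup_ie^4_i,\qquad e_i^4\text{ attached by }\ [\zeta,\iota_i]\pm\eta_{i+1}. \]
The classes dual to the $2$-cells of $P$ pull back to $z$ and the $x_i$, and we give them the same names.

When $4$-cells are attached to a wedge of $2$-spheres, the cup products are given by the following classical rule (\cite{Whitehead}, see also \cite[\S 4.C]{Hatcher}). Up to sign, the product of the classes dual to two different spheres evaluates on a $4$-cell to the coefficient of their Whitehead product in its attaching map. Likewise, the square of the class dual to a sphere evaluates to the coefficient of the Hopf map of that sphere. So if $\omega_i\in H^4(P)$ is dual to $e_i^4$, then
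\[ zx_i=\pm\omega_i,\qquad x_{i+1}^2=\pm\omega_i,\qquad x_ix_j=0\ \ (i\neq j). \]
Pulling these relations back to $Y_d$ finishes the proof.
\end{proof}

Theorem \ref{main} is a consequence of the next statement, with $X=Y_2$ and $p=p_2$.

\begin{theorem}\label{counterexample}
For $d\geq2$ we have $\tau_q\tau_{p_d}(p_d^*x)=\pm dz$ and $\tau_{q\circ p_d}(p_d^*x)=0$ in $H^2(Z)\cong\Z$.
\end{theorem}

\begin{proof}
For any $d\geq 1$, multiplication by $x_i$ acts on the basis of Lemma \ref{ring} by
\[ 1\mapsto x_i,\qquad u\mapsto0,\qquad x_j\mapsto0\ \ (j\neq i),\qquad x_i\mapsto\pm z\,x_{i-1}. \]
Only the last of these can give a diagonal entry, and it does so exactly when $d=1$. By Lemma \ref{trace}(b),
\begin{equation}\label{values}
\tau_q(x)=\pm z,\qquad\qquad \tau_{q\circ p_d}(x_i)=0\quad(d\geq2).
\end{equation}
Summing over $i$ gives $\tau_{q\circ p_d}(p_d^*x)=0$. On the other hand, $\tau_{p_d}(p_d^*x)=dx$ by Lemma \ref{trace}(a), and $\tau_q$ sends this class to $\pm dz$.
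\end{proof}

\section{A counterexample with any coefficients}

The proof of Theorem \ref{main} is complete, and Theorem \ref{counterexample} already shows a failure on rational cohomology. Testing on a single class $x_i$ removes the factor $d$.

\begin{theorem}\label{primitive}
For $d\geq2$ we have $\tau_q\tau_{p_d}(x_0)=\pm z$ and $\tau_{q\circ p_d}(x_0)=0$.
\end{theorem}

\begin{proof}
The deck transformations of $p_d$ permute the $x_i$ transitively. The transfer is natural under equivalences over the base, so $\tau_{p_d}(x_i)$ does not depend on $i$. Thus $d\,\tau_{p_d}(x_0)=\tau_{p_d}(p_d^*x)=dx$. Since $H^2(Y)\cong\Z^2$ is torsion-free, $\tau_{p_d}(x_0)=x$. Now apply \eqref{values}.
\end{proof}

\begin{corollary}\label{coefficients}
For every $d\geq2$ and every nonzero abelian group $A$, the stable maps $(q\circ p_d)^!$ and $p_d^!\circ q^!$ induce different homomorphisms on $H^2(-;A)$.
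\end{corollary}

\begin{proof}
Apply a nonzero coefficient homomorphism $\Z\to A$ to Theorem \ref{primitive}.
\end{proof}

\begin{remark}
The factor $t$ in the clutching map is essential. With $\eta$ in place of $t\cdot\eta$, the relation in Lemma \ref{ring} would read $x_i^2=\pm zx_i$, and the two sides of Theorem \ref{counterexample} would agree.

The choice of $t\cdot\eta$ was suggested by pseudoisotopy theory, although none of that theory enters the proof. The example of \cite{LMN} comes from Whitehead torsion, which concerns families over a circle. For families over $S^2$ one meets the Hatcher--Wagoner group $\mathrm{Wh}_1^+(\pi_1;\Z/2\times\pi_2)$ of \cite{HW}. Its elements are easy to write down even when $\pi_1=\Z$ and the Whitehead group vanishes, and our clutching map is modeled on one of them. This is why no search for units is needed.
\end{remark}

\end{document}
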